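\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\def\R{\mathbb R}
\def\p{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}
\title{Computing volumes of domains of influence from boundary measurements: a proof without Carleman estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Abstract.}
Oksanen proved that a regularized minimization problem, posed in terms of the Neumann-to-Dirichlet operator of the wave equation, produces waves that converge to the indicator function of a domain of influence. Existing proofs combine Tataru's unique continuation theorem, approximation by step functions, and the theorems of Rademacher and Vitali. We prove the full statement without quoting any of these. The required unique continuation is derived from Cauchy's estimates for holomorphic functions, and the wave front is shown to have measure zero by Fubini's theorem.

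\section{Introduction}

Let a body $M$ be at rest until it is excited by a Neumann source $f$ on its boundary, and let $u^f$ be the resulting wave. Boundary measurements are described by the operator
\[
\Lambda_{2T} : f \mapsto u^f|_{(0,2T)\times\p M},
\]
and the inverse problem asks for the travel time distance $d$ inside $M$. Take an open set $\Gamma\subset\p M$ and a real function $\tau\in C(\overline\Gamma)$, and allow only sources with
\begin{equation}\label{eq:supp}
\supp f\subset\{(t,y)\in[0,T]\times\overline\Gamma;\ t\ge T-\tau(y)\}.
\end{equation}
At time $T$ their waves are confined to the {\em domain of influence}
\[
M(\Gamma,\tau):=\{x\in M;\ d(x,y)\le\tau(y)\text{ for some }y\in\overline\Gamma\}.
\]
The main theorem of \cite{O1}, Theorem \ref{thm:main} below, says that for $\tau\le T$ the regularized best approximations of the constant $1$ by such waves tend to the indicator function of this set. Its volume can therefore be computed from $\Lambda_{2T}$. The result belongs to the boundary control method \cite{Be,BK,KKL} and builds on the time-reversal scheme of \cite{BKLS}.

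The proof in \cite{O1} has three substantial ingredients. The first is approximate controllability, which is quoted and rests on Tataru's unique continuation theorem \cite{Ta}. That theorem is proved by a Carleman estimate with a convexified weight and a Gaussian Fourier multiplier; see \cite{LL} for the case of waves. The second is a passage from step functions to continuous $\tau$, with convergence of the corresponding volumes. The third is the fact that the wave front is a null set, obtained from Rademacher's theorem and a Vitali covering. The simplest later version known to us is in \cite{O2}; see also \cite{dHKO,KOP}. It streamlines the regularization but keeps all three ingredients.

Here the second ingredient disappears, since we describe the orthogonal complement of the waves one ball at a time. The third becomes a few lines of double counting (Lemma \ref{lem:null}). Our main contribution is a short direct proof of the unique continuation behind the first (Lemma \ref{lem:local}). A transform in time gives a holomorphic family of functions on the manifold. If the family does not decay exponentially, then, after a scalar renormalization, it is almost stationary at some point. Differentiating its equation at that point shows that the surface to be crossed is characteristic. The argument needs no pseudoconvexity, pseudodifferential operators or G\aa rding inequality. A reader who prefers to quote Tataru's theorem, as the earlier proofs do, may accept Lemma \ref{lem:cone} and skip the rest of Section \ref{sec:uc}.

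Several of the tools are borrowed. Our transform is Kannai's passage from waves to heat \cite{Ka}, taken in complex time. Gaussian transforms were applied to uniqueness for waves in \cite{Le,Ro}. The commutator identity in Lemma \ref{lem:local} is the one underlying Carleman estimates, although we need no sign from it, and the closing Phragm\'en--Lindel\"of argument is standard. Studying a holomorphic function near a maximum point is the idea of Wiman--Valiron theory \cite{Ha}. Lemma \ref{lem:lip} uses test functions as in the theory of viscosity solutions \cite{CL}. The geometric observation in Lemma \ref{lem:null} is familiar from annular decay estimates \cite{Te}. The duality in Section \ref{sec:waves} is classical \cite{KKL}, and the final minimization argument follows \cite{O1,O2}.

\section{Main results}

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $n\ge2$ with nonempty boundary, and $d$ is its distance. Fix a smooth weight $\mu>0$ and put
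\[
Au:=-\mu^{-1}\operatorname{div}(\mu\nabla u),\qquad dm:=\mu\,dV_g .
\]
With $\nu$ the exterior unit normal, $u^f$ is the solution of
\[
(\p_t^2+A)u=0\ \text{ in }(0,\infty)\times M,\qquad
\mu\p_\nu u=f,\qquad u|_{t=0}=\p_tu|_{t=0}=0 .
\]
Fix $T>0$. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2((0,2T)\times\p M;dt\otimes dS_g)$, and add the subscript $M$ for those of $L^2(M;m)$. Let
\begin{align*}
Jf(t)&:=\tfrac12 1_{(0,T)}(t)\int_t^{2T-t}f(s)\,ds, & Rf(t)&:=f(2T-t),\\
If(t)&:=1_{(0,T)}(t)\int_0^tf(s)\,ds, & K&:=J\Lambda_{2T}-R\Lambda_{2T}RJ,
\end{align*}
and $Wf:=u^f(T)$. As in \cite{O1}, we use that $\Lambda_{2T}$ is bounded on $L^2$ \cite{LT}, and Blagovestchenskii's integration by parts identity in the form \cite{BKLS}
\begin{equation}\label{eq:blago}
(Wf_1,Wf_2)_M=(f_1,Kf_2),\qquad f_1,f_2\in L^2((0,2T)\times\p M).
\end{equation}
These two facts serve only to express $W^*W$ through the measurements. Everything else used for the three theorems below is textbook material.

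The functional to be minimized is
\[
E(f):=(f,Kf)-2(If,1)+\alpha\norm f^2,\qquad\alpha>0 .
\]
The following are Theorems 1--3 of \cite{O1}. The second is the main one.

\begin{theorem}\label{thm:min}
Let $P$ be the orthogonal projection of $L^2((0,2T)\times\p M)$ onto a closed subspace $S$. Then $PKP+\alpha$ is positive definite on $S$, and $E$ has exactly one minimizer $f_\alpha$ on $S$. It is the only solution in $S$ of
\begin{equation}\label{eq:normal}
(PKP+\alpha)f=PI^*1 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\Gamma\subset\p M$ be open, let $\tau\in C(\overline\Gamma)$, and let $S$ consist of all $f\in L^2((0,2T)\times\p M)$ that satisfy \eqref{eq:supp}. Then, with $\tau\wedge T:=\min(\tau,T)$,
\[
u^{f_\alpha}(T)\to1_{M(\Gamma,\tau\wedge T)}\quad\text{in $L^2(M)$ as $\alpha\to0$.}
\]
\end{theorem}

By \eqref{eq:blago}, it follows that $m(M(\Gamma,\tau\wedge T))=\lim_{\alpha\to0}(f_\alpha,Kf_\alpha)$. To pass from volumes to geometry, let $r_x:=d(x,\cdot)|_{\p M}$ and
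\[
Q(M):=\{\tau\in C(\p M);\ m(M(\p M,\tau))<m(M)\}.
\]
We give $C(\p M)$ the uniform norm and the pointwise order.

\begin{theorem}\label{thm:max}
Suppose that
\begin{itemize}
\item[(G)] $r_{x_1}\le r_{x_2}$ holds only when $x_1=x_2$.
\end{itemize}
Then the maximal elements of $\overline{Q(M)}$ are exactly the functions $r_x$, $x\in M$.
\end{theorem}

\section{The wave front is a null set}\label{sec:null}

Let $\Gamma\subset\p M$ be open. We assume it is nonempty, as Theorem \ref{thm:main} is trivial otherwise. For $\tau\in C(\overline\Gamma)$ define
\begin{equation}\label{eq:rho}
\rho(x):=\max_{y\in\overline\Gamma}\,(\tau(y)-d(x,y)).
\end{equation}
This is a maximum of $1$-Lipschitz functions, so it is $1$-Lipschitz. Writing $B(y,s)$ for open balls, and using that $\Gamma$ is dense in $\overline\Gamma$, we have
\begin{equation}\label{eq:sets}
\{\rho\ge0\}=M(\Gamma,\tau),\qquad\{\rho>0\}=\bigcup_{y\in\Gamma}B(y,\tau(y)).
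\end{equation}

\begin{lemma}\label{lem:null}
The set $\{\rho=0\}$ has measure zero.
\end{lemma}
\begin{proof}
For $0<\eta<1$ let
\[
Z_\eta:=\{x;\ \rho(x)=0,\ d(x,\p M)\ge\eta\},\qquad Y_\eta:=\{0<\rho<2\eta\}.
\]
Given $x\in Z_\eta$, take $y\in\overline\Gamma$ with $d(x,y)=\tau(y)$, and let $z$ lie at distance $\eta$ from $x$ on a shortest path to $y$. Then $\rho(z)\ge\eta$, so
$B(z,\eta)\subset Y_\eta\cap B(x,2\eta)$.
Balls in $M$ of radius $\eta$ or $2\eta$ have measure comparable to $\eta^n$, uniformly in the center. Measuring the set $\{(x,x')\in Z_\eta\times Y_\eta;\ d(x,x')<2\eta\}$ in two ways therefore gives
\[
m(Z_\eta)\le C\,m(Y_\eta).
\]
As $\eta\downarrow0$, the sets $Y_\eta$ decrease to $\emptyset$ and the sets $Z_\eta$ increase to $\{\rho=0\}\setminus\p M$.
\end{proof}

\section{Unique continuation from Cauchy's estimates}\label{sec:uc}

In the next two lemmas $N$ is any Riemannian manifold without boundary, carrying a smooth positive weight, and $A$ and $m$ are defined as before. The condition $q>0$ below says that the surface $t^2=\theta(x)$ is timelike.

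\begin{lemma}\label{lem:local}
Let $\theta\in C^\infty(N)$ be real with $q:=|\nabla\theta|^2-4\theta>0$, and put $\psi(t,x):=t^2-\theta(x)$. Let $v\in C_c^\infty(\R\times N)$ be even in $t$. If $\psi\ge0$ on $\supp v$ and $\psi>0$ on $\supp(\p_t^2+A)v$, then $\psi>0$ on $\supp v$.
\end{lemma}
\begin{proof}
In this proof $(\cdot,\cdot)$ and $\norm\cdot$ refer to the complex space $L^2(N;m)$, and a prime denotes $\p_\lambda$.

{\em Step 1: the transform.} Define
\[
V(\lambda):=\int_\R e^{-\lambda\psi}v\,dt,\qquad
F(\lambda):=\int_\R e^{-\lambda\psi}(\p_t^2+A)v\,dt .
\]
These are entire in $\lambda$, smooth in $x$, and supported in a fixed compact subset of $N$, on which $q\ge q_0>0$. After multiplying $v$ by a small constant, the hypotheses give $\delta>0$ such that
\[
\norm{V(\lambda)}\le1,\qquad\norm{F(\lambda)}\le e^{-\delta\re\lambda}\qquad\text{for }\re\lambda\ge0 .
\]
Let $D:=[\theta,A]=2\langle\nabla\theta,\nabla\,\cdot\,\rangle-(A\theta)$, a skew-symmetric operator of first order. We have
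\[
e^{\lambda\theta}Ae^{-\lambda\theta}=A+\lambda D-\lambda^2|\nabla\theta|^2,\qquad
\p_t^2e^{-\lambda\psi}=(4\lambda^2(\psi+\theta)-2\lambda)e^{-\lambda\psi}.
\]
Integration by parts in $t$ thus yields
\begin{equation}\label{eq:V}
(A+\lambda(D-2)-\lambda^2q)V=4\lambda^2V'+F .
\end{equation}
We claim that, if $0<\epsilon\le\min(1,\delta/8)$ is small enough, then
\begin{equation}\label{eq:decay}
\norm{V(\sigma)}\le e^{-\epsilon\sigma}\quad\text{for all real }\sigma\ge64/\epsilon .
\end{equation}
Suppose that this fails for some $\epsilon$ and $\sigma$. The constants $C$ below depend on neither.

{\em Step 2: an almost stationary point.} Put $\ell:=\sqrt{\sigma/\epsilon}\le\sigma/8$, and let $\lambda_0$ maximize
\[
\norm{V(\lambda)}\,e^{-4|\lambda-\sigma|^2/\ell^2}\quad\text{over }\re\lambda\ge0 .
\]
The maximum exceeds $e^{-\epsilon\sigma}$ and both factors are at most $1$. Hence $\norm{V(\lambda_0)}>e^{-\epsilon\sigma}$ and $|\lambda_0-\sigma|<\sigma/2$. Define
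\[
\beta:=\frac{8(\overline{\lambda_0}-\sigma)}{\ell^2},\qquad
X(\lambda):=\frac{e^{-\beta(\lambda-\lambda_0)}V(\lambda)}{\norm{V(\lambda_0)}} .
\]
Then $|\beta|\le4\epsilon$ and $\norm{X(\lambda_0)}=1$. Expanding $|\lambda-\sigma|^2$ about $\lambda_0$, maximality reads
$\norm{X(\lambda)}\le e^{4|\lambda-\lambda_0|^2/\ell^2}$.
So $\norm X\le e^{16}$ on the disc $|\lambda-\lambda_0|\le2\ell$, where $\re\lambda\ge\sigma/4$ and $|\lambda|\le2\sigma$. By Cauchy's estimate, $\norm{X'}\le C/\ell$ for $|\lambda-\lambda_0|\le\ell$.

With $H(\lambda):=A+\lambda(D-2)-\lambda^2(q+4\beta)$, equation \eqref{eq:V} becomes
\[
HX=4\lambda^2X'+e^{-\beta(\lambda-\lambda_0)}F/\norm{V(\lambda_0)} .
\]
For $|\lambda-\lambda_0|\le\ell$ the last term has norm at most $e^{4\epsilon\ell-\delta\sigma/4+\epsilon\sigma}\le1$, so $\norm{HX}\le C\sigma^2/\ell$ there. Applying Cauchy's estimate once more, now to $HX$, we have at $\lambda=\lambda_0$
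\begin{equation}\label{eq:three}
\norm{X'}\le C\sqrt{\epsilon/\sigma},\qquad
\norm{HX}\le C\sigma^{3/2},\qquad
\norm{(HX)'}\le C\epsilon\sigma .
\end{equation}

{\em Step 3: differentiating the equation.} Everything in this step is evaluated at $\lambda=\lambda_0$. From
\[
\norm{\nabla X}^2=(AX,X)\le\norm{HX}+C\sigma\norm{\nabla X}+C\sigma^2
\]
we get $\norm X_{H^1}\le C\sigma$. Let $H^*$ be the formal adjoint of $H$. Then
\[
[H,H^*]=-(\lambda+\bar\lambda)[A,D]+(\lambda^2-\bar\lambda^2)[A,q]-|\lambda|^2(\lambda+\bar\lambda)[D,q],
\]
and the three commutators on the right have orders at most $2$, $1$ and $0$. Therefore
\begin{align*}
\norm{H^*X}^2&=\norm{HX}^2+([H,H^*]X,X)\\
&\le C\big(\sigma^3+\sigma\norm X_{H^1}^2+\sigma^2\norm X_{H^1}\big)\le C\sigma^3 .
\end{align*}
The product rule and \eqref{eq:three} now give
\[
|(H'X,X)|=|((HX)',X)-(X',H^*X)|\le C\sqrt\epsilon\,\sigma .
\]
On the other hand, $H'=D-2-2\lambda(q+4\beta)$ and $D$ is skew-symmetric, so
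\[
-\re(H'X,X)=2+2(\re\lambda_0)(qX,X)+8\re(\beta\lambda_0)\ge(q_0-48\epsilon)\sigma .
\]
Thus $q_0\le C\sqrt\epsilon$, which is false for small $\epsilon$. This proves \eqref{eq:decay}.

{\em Step 4: from decay to support.} Fix such an $\epsilon$ and consider the $L^2(N)$-valued entire function of exponential type
\[
G(\lambda):=\int_{\{\psi<\epsilon\}}e^{\lambda(\epsilon-\psi)}v\,dt
=e^{\epsilon\lambda}V(\lambda)-\int_{\{\psi\ge\epsilon\}}e^{\lambda(\epsilon-\psi)}v\,dt .
\]
By the first expression, $G$ is bounded for $\re\lambda\le0$ and tends to $0$ as $\lambda\to-\infty$. By the second and \eqref{eq:decay}, it is bounded on the positive real axis. The Phragm\'en--Lindel\"of principle in the two remaining quadrants, followed by Liouville's theorem, gives $G=0$.

All Taylor coefficients of $G$ at $0$ vanish. So for almost every $x$, the function $v(\cdot,x)$ is orthogonal to all polynomials in $t^2$ on the interval $t^2<\theta(x)+\epsilon$. Being even, it vanishes there. By continuity, $v=0$ on $\{\psi<\epsilon\}$.
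\end{proof}

\begin{lemma}\label{lem:lip}
Let $w\in C^\infty((-s,s)\times N)$ be even in $t$ and solve $(\p_t^2+A)w=0$. Define the arrival time
\[
h(x):=\min\big(\{s\}\cup\{|t|;\ (t,x)\in\supp w\}\big).
\]
Then $|h(x)-h(z)|$ is at most the length of any path in $N$ from $x$ to $z$.
\end{lemma}
\begin{proof}
As $\supp w$ is closed, $h$ is lower semicontinuous. We first show that, for $\theta$ smooth near a point $z$,
\begin{equation}\label{eq:touch}
\theta\le h^2\text{ near }z,\quad\theta(z)=h(z)^2\quad\Longrightarrow\quad|\nabla\theta(z)|\le2h(z).
\end{equation}
Suppose not. Then $h(z)<s$, since otherwise $\theta$ has a local maximum at $z$. Subtract $d_N(\cdot,z)^2$ from $\theta$. On a small neighborhood $U$ of $z$ we then have $|\nabla\theta|^2>4\theta$, and $\theta<h^2$ except at $z$. Over $U$, the function $t^2-\theta$ is nonnegative on $\supp w$ and vanishes there exactly at $(\pm h(z),z)$. Take $\chi\in C_c^\infty((-s,s)\times U)$, even in $t$ and equal to $1$ near these points. Then $v=\chi w$ contradicts Lemma \ref{lem:local} on $U$.

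Now fix $x$, a radius $r$ below the injectivity radius at $x$, and $\eta>0$. On the ball $B(x,r)$ of $N$ let
\[
k:=\frac{r\,d_N(x,\cdot)}{r-d_N(x,\cdot)} .
\]
This function blows up at the edge of the ball. Away from $x$ it is smooth, with $|\nabla k|\ge1$. So $\sqrt{h^2+\eta}+k$ attains its minimum $b$ at some point $z$. If $z\ne x$, then $\theta=(b-k)^2-\eta$ violates \eqref{eq:touch}, because $b-k>0$ near $z$ and
$|\nabla\theta(z)|\ge2\sqrt{h(z)^2+\eta}$.
Hence the minimum is at $x$, and letting $\eta\to0$ gives
\[
h(x)\le h+k\quad\text{on }B(x,r).
\]
One radius $r$ works for all points $x$ of a given path, and $k=d_N+O(d_N^2)$. Summing this inequality over finer and finer partitions of the path proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $w\in C^\infty((-s,s)\times M)$ be even in $t$ and solve $(\p_t^2+A)w=0$. Suppose that $w=\p_\nu w=0$ on $(-s,s)\times\Gamma'$, where $\Gamma'$ is a neighborhood of $y$ in $\p M$. Then $w(0,\cdot)=0$ on $B(y,s)$.
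\end{lemma}
\begin{proof}
Extend $M$, $g$ and $\mu$ smoothly across the boundary. Let $N:=M^{\rm int}\cup U$, where $U$ is an open neighborhood of $y$ in the extension with $U\cap\p M\subset\Gamma'$. By the equation, all derivatives of $w$ vanish on $(-s,s)\times(U\cap\p M)$. So the extension of $w$ by zero is a smooth solution on $(-s,s)\times N$.

Its arrival time $h$ equals $s$ on $U\setminus M$, and hence at $y$ by Lemma \ref{lem:lip}. An interior point $x\in B(y,s)$ is joined to $y$ by a path of length less than $s$, which we may push off $\p M$ into $N$. Lemma \ref{lem:lip} gives $h(x)>0$, so $w(0,x)=0$. Boundary points follow by continuity.
\end{proof}

\section{Convergence of the minimizing waves}\label{sec:waves}

Let $(e_j)$ be an orthonormal basis of $L^2(M;m)$ with $Ae_j=\omega_j^2e_j$ and $\p_\nu e_j=0$. For $\phi\in L^2(M)$ put
\[
p(t):=\sum_j\frac{\sin\omega_jt}{\omega_j}\,(\phi,e_j)_M\,e_j ,
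\]
where the fraction means $t$ if $\omega_j=0$. This wave is odd in $t$ and has $\p_tp(0)=\phi$. It belongs to $C(\R;H^1)\cap C^1(\R;L^2)$ and depends continuously on $\phi$.

For smooth compactly supported $f$, Green's formula gives
$(\p_t^2+\omega_j^2)(u^f,e_j)_M=\int_{\p M}fe_j\,dS_g$.
Solving these equations and summing over $j$, we obtain
\begin{equation}\label{eq:dual}
(Wf,\phi)_M=\int_0^T\!\!\int_{\p M}f(T-t,y)\,p(t,y)\,dS_g(y)\,dt .
\end{equation}
By the trace theorem, $W$ is bounded between the $L^2$ spaces and \eqref{eq:dual} extends to all $f\in L^2$. For $\phi=1$ we have $p=t$, and so
\begin{equation}\label{eq:one}
(Wf,1)_M=(If,1).
\end{equation}

\begin{lemma}\label{lem:perp}
Let $\Gamma$, $\tau$ and $S$ be as in Theorem \ref{thm:main}, with $\tau\le T$. Then $\phi\in L^2(M)$ is orthogonal to $WS$ if and only if $\phi=0$ almost everywhere on $\{\rho>0\}$.
\end{lemma}
\begin{proof}
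By \eqref{eq:dual} and oddness, $\phi\perp WS$ is equivalent to
\begin{equation}\label{eq:trace}
p(t,y)=0\quad\text{for almost all $(t,y)$ with }y\in\overline\Gamma,\ |t|<\tau(y).
\end{equation}

Assume \eqref{eq:trace}, and let $y\in\Gamma$ and $0<s<\tau(y)$. Take an even mollifier $\kappa_\eta(t)=\eta^{-1}\kappa(t/\eta)$, where $\kappa\in C_c^\infty(\R)$ has integral $1$, and put
\[
w:=\p_t(\kappa_\eta*p)=\sum_j\widehat\kappa(\eta\omega_j)\cos(\omega_jt)\,(\phi,e_j)_M\,e_j .
\]
Since $\widehat\kappa$ decays rapidly, elliptic regularity shows that $w$ is smooth on $\R\times M$. It is an even solution with $\p_\nu w=0$. For small $\eta$, the continuity of $\tau$ and \eqref{eq:trace} give $w=0$ on $(-s,s)\times\Gamma'$ for a neighborhood $\Gamma'$ of $y$ in $\Gamma$. By Lemma \ref{lem:cone}, $w(0)=0$ on $B(y,s)$. As $\eta\to0$ we have $w(0)\to\phi$ in $L^2$, so $\phi=0$ almost everywhere on $B(y,s)$. Countably many such balls cover $\{\rho>0\}$, by \eqref{eq:sets}.

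The converse is finite speed of propagation, and we recall the usual proof. Let
\[
\mathcal E(t):=\int_M(\rho-t)_+^2\big(|\p_tp|^2+|\nabla p|^2\big)\,dm .
\]
If $\phi$ is a finite combination of the $e_j$, then integration by parts and $|\nabla\rho|\le1$ give
\[
\frac{d\mathcal E}{dt}=-2\int_M(\rho-t)_+\big(|\p_tp|^2+|\nabla p|^2+2\,\p_tp\,\langle\nabla\rho,\nabla p\rangle\big)\,dm\le0 .
\]
By density, $\mathcal E(t)\le\mathcal E(0)=\int_M\rho_+^2\phi^2\,dm$ for all $\phi$ and all $t\ge0$. Suppose that $\phi=0$ on $\{\rho>0\}$. Then $\p_tp(t)$, and hence $p(t)$, vanishes on the open set $\{\rho>t\}$ for every $t\ge0$. As $\rho\ge\tau$ on $\overline\Gamma$, this implies \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
By \eqref{eq:blago}, $K=W^*W$. So $K_\alpha:=PKP+\alpha$ is bounded and self-adjoint on $S$, with $K_\alpha\ge\alpha$. Thus \eqref{eq:normal} has a unique solution $f_\alpha\in S$. Completing the square gives, for $f\in S$,
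\[
E(f)-E(f_\alpha)=(f-f_\alpha,K_\alpha(f-f_\alpha))\ge\alpha\norm{f-f_\alpha}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $\tau$ by $\tau\wedge T$ does not change $S$, so assume $\tau\le T$. By Lemmas \ref{lem:perp} and \ref{lem:null},
\[
\overline{WS}=L^2(\{\rho>0\})=L^2(M(\Gamma,\tau)).
\]
Let $e:=1_{M(\Gamma,\tau)}$. Then $e\in\overline{WS}$ and $1-e\perp WS$. From \eqref{eq:blago} and \eqref{eq:one} we get
\[
E(f)=\norm{Wf-e}_M^2+\alpha\norm f^2-\norm e_M^2,\qquad f\in S .
\]
Hence $\norm{Wf_\alpha-e}_M^2\le\norm{Wf-e}_M^2+\alpha\norm f^2$ for every $f\in S$. Let $\alpha\to0$, and then take the infimum over $f$.
\end{proof}

\section{From volumes to boundary distance functions}

For completeness we include the order-theoretic part of \cite{O1}, with its argument condensed.

\begin{proof}[Proof of Theorem \ref{thm:max}]
For $\tau\in C(\p M)$ let $\rho_\tau$ be the function \eqref{eq:rho} with $\Gamma=\p M$, and put $\Phi(\tau):=\min_M\rho_\tau$. The complement of $M(\p M,\tau)$ is the open set $\{\rho_\tau<0\}$, which has positive measure exactly when it is nonempty. So $Q(M)=\{\Phi<0\}$. Since $\Phi$ is continuous and $\Phi(\tau-\epsilon)=\Phi(\tau)-\epsilon$,
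\[
\overline{Q(M)}=\{\Phi\le0\}=\bigcup_{x\in M}\{\tau\in C(\p M);\ \tau\le r_x\}.
\]
Every maximal element is therefore some $r_x$. Conversely, if $r_x\le\tau\in\overline{Q(M)}$, then $r_x\le\tau\le r_{x'}$ for some $x'$, and (G) forces $\tau=r_x$.
\end{proof}

The application to the inverse problem now follows as in \cite{O1}. Suppose that $T\ge\max_{M\times\p M}d$. Then $M(\p M,\tau\wedge T)=M(\p M,\tau)$, so Theorem \ref{thm:main} determines $Q(M)$. Under (G), Theorem \ref{thm:max} then gives the set $\{r_x;\ x\in M\}$, which determines $(M,g)$ up to isometry \cite{KKL}.

Simple manifolds satisfy (G), because their geodesics are minimizing and reach the boundary. Indeed, for $x_1\ne x_2$, continue the geodesic from $x_1$ through $x_2$ to a point $y\in\p M$. Then $r_{x_1}(y)=d(x_1,x_2)+r_{x_2}(y)>r_{x_2}(y)$.

\end{document}
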